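\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\RR}{\mathcal R}
\newcommand{\II}{\mathcal I}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cy}{\mathsf C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Hybrid limit for spatial gene networks]{Hybrid limit for stochastic multiscale spatial gene networks with on-site reactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

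\begin{abstract}
We consider the lattice model of a gene network in dimension $d\le3$, in which molecules react only when they share a site. Proteins are abundant and follow arbitrary bimolecular mass-action kinetics, while genes and mRNAs are present in finitely many copies. We prove that the jumps of the scarce molecules survive when the mesh goes to zero. The limit is a hybrid Markov process: a reaction-diffusion system driven by fixed or Brownian Dirac sources, which react at rates given by point values of the solution. Convergence holds unless the network contains a feedback loop of one of two explicit kinds, and each of these loops makes a reaction instantaneous. The number of molecules per site may tend to zero, and for networks regulated at the level of transcription our condition on it is optimal in dimensions one and three. The proof combines an a priori bound in path space with weighted Tanaka formulas.
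\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A gene network is a system of chemical reactions between genes, mRNAs and proteins. It is described by a Markov jump process, and one wants to replace this process by a simpler one when the number of molecules is large. For well-stirred systems with a single scale, this is the theory of Kurtz \cite{Kurtz}. Space is usually introduced through a grid of mesh $1/N$, with about $l$ molecules per site. Molecules perform random walks and react only on a common site. This model is also known as the reaction-diffusion master equation. Its convergence to a PDE was proved by Arnold and Theodosopulu \cite{AT} and Kotelenez \cite{Kot} for large $l$, and by Blount \cite{Bl92} for $l/\log N\to\infty$. Franco and Groisman \cite{FG} treated equations that blow up, and there are results at fixed $l$ for dissipative reactions \cite{DMP,Bl94}. Some condition on $l$ is needed: for $d\ge2$, bimolecular reactions disappear if the mesh is too fine \cite{Isa,HHP}.

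In a living cell, proteins are numerous, but there are only a few copies of each gene and of its mRNAs. These scarce molecules are a main source of noise. In the well-stirred case, Crudu, Debussche, Muller and Radulescu \cite{CDMR} showed that their noise persists: the limit is a piecewise deterministic Markov process (PDMP). Several works have looked for a spatial version of this theorem. Debussche and Nguepedja Nankep obtained a deterministic limit when the discrete jumps are spread in space \cite{DN19}, and a PDMP when the scarce species live on fixed macroscopic cells \cite{DN21}. Popovic and V\'eber \cite{PV} obtained a PDMP for general networks in continuous space, with immobile scarce species and a reaction kernel of fixed range. In all these models the interaction is non-local. Debussche and Huguet \cite{DH} recently kept the on-site rule, with about one scarce molecule on every site. They work in dimension one, with $l\gg N^{2\beta}\log N$ for some $\beta>0$, and they exclude the reactions in which a protein binds to a scarce molecule and changes its state. Their limit is deterministic. To our knowledge, no limit with jumps is known under the on-site rule, although this model is the one used to simulate single genes in three dimensions \cite{Stu}.

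The goal of this article is to obtain such a limit in dimension $d\le3$, with finitely many scarce molecules. These may move, branch, die, emit proteins and bind them. In the limit, each emitting molecule is a Dirac source in a quadratic reaction-diffusion system, and a binding rate is a value of the solution at a point. For $d\ge2$ the solution is infinite on the sources, so the existence of the limit depends on the network. We determine exactly which feedback loops are an obstruction. There is none for $d=1$. For $d=2$, a molecule must not bind a protein that it emits. For $d=3$, it must not bind the product of a reaction between two such proteins either. Feedback that goes through an mRNA is always allowed. In that case, the density condition is $lN\to\infty$ for $d=1$ and $lN^2/\log N\to\infty$ for $d=3$, and it cannot be weakened in general. Thus almost all sites may be empty, and there is no maximum principle to bound the concentrations.

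The article is organised as follows. Section \ref{sec:model} contains the model and the results. In Section \ref{sec:apriori}, we bound the number of molecules in every ball, down to the mesh size. The idea is to draw the whole path of a molecule at its birth and to ignore deaths. Births, visits and contacts then become increasing quantities that control each other. In Section \ref{sec:u}, we prove the convergence of the continuous scale. We remove the on-site products by applying Dynkin's formula to a Green function. This device is classical for collision local times \cite{BEP} and for kinetic limits \cite{HR}. In Section \ref{sec:v}, we develop a version of it with singular weights centred on a scarce molecule, and deduce the convergence of the jump rates. Section \ref{sec:conv} concludes the proof and shows that the assumptions are needed. The estimates on the limit equation are in the appendix.

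\section{The spatial stochastic gene network}\label{sec:model}
\subsection{The stochastic model}
Let $d\in\{1,2,3\}$, let $\T=(\mathbb R/\mathbb Z)^d$, and let $\T_N\subset\T$ be the grid of mesh $1/N$. We write $|x|\le1/2$ for the distance to the origin in the supremum norm, and $B(x,\rho)$ for closed balls. For functions on $\T_N$, we set $\la f,g\ra=N^{-d}\sum_xf(x)g(x)$, and we identify $f$ with the measure $N^{-d}\sum_xf(x)\delta_x$. Let $l=l(N)>0$, and let
\[K=lN^d,\qquad L=\log K .\]
The number $K$ is the order of magnitude of the total population.

There are finitely many \emph{abundant} species, denoted by $i,j,k$, with diffusion constants $D_i>0$. There are finitely many \emph{scarce} types, denoted by $a$, with $D_a\ge0$. A type is \emph{immobile} if $D_a=0$. Each molecule jumps to each neighbouring site at rate $DN^2$, where $D$ is its diffusion constant. We denote by $lu^N_i(t,x)$ the number of molecules of species $i$ at $x$, so that each of them has mass $1/K$. The scarce molecules are described by the point measure $v^N=\sum_b\delta_{(a_b,X^{N,b})}$ of their types and positions. We set
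\[|u^N|=\sum_iu_i^N,\qquad Q_{jk}=u^N_j\left(u^N_k-\ind_{j=k}/l\right),\qquad Q=\sum_{j,k}Q_{jk}.\]

The network has finitely many reactions, of three kinds. Reactants and products are always on the same site, and the constants $\lambda_r$ are positive.
\begin{itemize}
\item A \emph{continuous reaction} $r\in\RR_C$ involves only abundant molecules. It has no reactant, one reactant $j$, or two reactants $j,k$. It occurs at $x$ at rate $l\lambda_r$, $l\lambda_ru_j^N(x)$, or $l\lambda_rQ_{jk}(x)$ respectively. In the last case we call $(j,k)$ a \emph{reacting pair}.
\item A molecule of type $a$ creates a molecule of species $i$ at rate $Ke_{ai}$, with $e_{ai}\ge0$. We say that $a$ \emph{emits} $i$ if $e_{ai}>0$.
\item A \emph{discrete reaction} $r\in\RR_D$ has exactly one scarce reactant, of some type $a$, and at most one abundant reactant. If there is none, each molecule of type $a$ undergoes $r$ at rate $\lambda_r$. If there is one, of species $i$, a molecule at $x$ undergoes $r$ at rate $\lambda_ru_i^N(x)$, and we say that $a$ \emph{binds} $i$. The products may be scarce or abundant.
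\end{itemize}
Let $\nu\ge1$ bound the number of products of a reaction. Let $\gamma_{r,i}$ be the net number of molecules $i$ created by $r\in\RR_C$. We define
\[R_i(u)=\sum_{r\in\RR_C}\gamma_{r,i}\lambda_ru^r,\]
where $u^r$ is $1$, $u_j$ or $u_ju_k$ according to the reactants of $r$. We denote by $R^N_i$ the same expression evaluated at $u^N$, with $Q_{jk}$ in place of $u_ju_k$. The Markov chain $(u^N,v^N)$ is defined up to its explosion time $\zeta^N$.

The next assumption is in force throughout. It prevents two genes from sitting on the same point.
\begin{ass}\label{ass:imm}
A discrete reaction has at most one immobile product, and has none if its scarce reactant is mobile.
\end{ass}

\begin{defi}\label{def:loop}
A type $a$ has a \emph{short loop} if it binds a species $i$ such that
\begin{enumerate}[(i)]
\item $d\ge2$ and $a$ emits $i$, or
\item $d=3$ and $a$ emits both reactants of a bimolecular continuous reaction of which $i$ is a product.
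\end{enumerate}
\end{defi}

\subsection{The hybrid process}\label{sec:hybrid}
Set $q=2d/3$. A \emph{state} is a pair $(u,v)$ with the following properties. The measure $v=\sum_{b=1}^n\delta_{(a_b,x_b)}$ is a finite family of scarce molecules in $\T$, the immobile ones being at distinct points. The functions $u_i\in L^2(\T)$ are non-negative, and
\begin{equation}\label{eq:morrey}
\sup_{x,\rho}\ \rho^{-q}\int_{B(x,\rho)}|u|<\infty .
\end{equation}
This last condition holds for $u\in L^3$. For $d=3$ it also allows a singularity $1/|x|$.

Starting from a state $(u_0,v_0)$, let $X^b$ be independent Brownian motions with generators $D_{a_b}\Delta$, started at $x_b$. Let $u$ be the mild solution of
\begin{equation}\label{eq:pde}
\partial_tu_i=D_i\Delta u_i+R_i(u)+\sum_{b}e_{a_bi}\,\delta_{X^b_t},\qquad u(0)=u_0 .
\end{equation}
For each molecule $b$ and each discrete reaction $r$ of its type, set
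\begin{equation}\label{eq:theta}
\Theta_{b,r}(t)=\int_0^tu_i(s,X^b_s)\,ds
\end{equation}
if $r$ has an abundant reactant $i$, and $\Theta_{b,r}(t)=t$ otherwise. The pair $(b,r)$ is triggered when $\lambda_r\Theta_{b,r}$ reaches an independent standard exponential variable. At the first such time, the molecule $b$ is replaced by the scarce products of $r$, the function $u$ is unchanged, and the construction starts again. We call $(u,v)$ the \emph{hybrid process}. Its lifetime $\zeta$ is the first time at which $\|u\|_{L^2}$ blows up or the jumps accumulate.

The following lemma, proved in Appendix \ref{sec:app}, gives a meaning to these formulas. We write $\|u\|_{L^p}=\sum_i\|u_i\|_{L^p}$ and
\[\II_iF(t)=\int_0^te^{(t-s)D_i\Delta}F(s)\,ds,\qquad S_i=\II_i\Big(\sum_be_{a_bi}\delta_{X^b}\Big).\]

\begin{lemma}\label{lem:pde}
Let the paths $X^b$ be continuous and $u_0\in L^2$.
\begin{enumerate}[(i)]
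\item Equation \eqref{eq:pde} has a unique maximal mild solution in $L^\infty_{\rm loc}([0,\zeta_0),L^2)$. It is continuous in $L^2$, and its norm blows up at $\zeta_0$ if $\zeta_0<\infty$. If $\|u_0\|_{L^2}\le M$, then $\|u(t)\|_{L^2}\le M+1$ up to a time that depends only on $M$ and $n$.
\item For $p<\infty$, $u_i-S_i$ is locally bounded on $(0,\zeta_0)$ with values in $L^p$. For $p<3$, so is $S_i$.
\item Suppose that $a_b$ binds $i$ and has no short loop. Let $0<t<\zeta_0$. If $d\ge2$, suppose that no other molecule is at $X^b_t$ at time $t$. Then $u_i$ is continuous near $(t,X^b_t)$.
\end{enumerate}
\end{lemma}

For $d\ge2$, points are polar, so two scarce molecules almost surely never meet at a positive time. Without short loops, the integrand in \eqref{eq:theta} is therefore continuous for $s>0$. Theorems \ref{thm:u} and \ref{thm:v}, which concern a single step of the construction, will show that $(u(t),v(t))$ remains a state and that the integral \eqref{eq:theta} is finite.

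\subsection{The main result}
Let $\Gamma_N$ be equal to $1$, $\log N$ or $N$, for $d=1$, $2$ or $3$. Let $\chi=1$ if $d=3$ and some type both binds a species and emits the two members of a reacting pair. Let $\chi=0$ otherwise.

\begin{ass}\label{ass:dens}
We have $K\to\infty$ and $\eps(\log N)^\chi\to0$, where $\eps=\Gamma_NL/K$.
\end{ass}

For $\chi=0$ this reads
\[lN\to\infty\quad(d=1),\qquad\frac{lN^2}{\log N\log\log N}\to\infty\quad(d=2),\qquad\frac{lN^2}{\log N}\to\infty\quad(d=3).\]

For $A\ge1$, we say that a configuration satisfies $(B_A)$ if every ball of radius $\rho\in[1/N,1]$ contains at most $A(K\rho^q+L)$ abundant molecules. Let $E$ be the space of pairs $(u,v)$ of finite measures, with the weak topology.

\begin{ass}\label{ass:init}
The initial configurations are deterministic, satisfy $(B_A)$ for a fixed $A$, and converge in $E$ to a state $(u_0,v_0)$.
\end{ass}

Here and below, $N$ may run through any infinite set of integers. Random data are treated by conditioning. Every state is the limit of such configurations: take $l=N$, and put $\lfloor K\int_{x+[0,1/N)^d}u_{0,i}\rfloor$ molecules of species $i$ at $x$. The constant $A$ then depends only on the supremum in \eqref{eq:morrey}.

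\begin{theorem}\label{thm:main}
Suppose that no type has a short loop, and that Assumptions \ref{ass:dens} and \ref{ass:init} hold. Then the hybrid process is well defined. For every $T>0$ and every bounded continuous $F\ge0$ on the Skorokhod space $\DD([0,T],E)$,
\[\liminf_{N\to\infty}\E\left[F(u^N,v^N)\,;\ \zeta^N>T\right]\ge\E\left[F(u,v)\,;\ \zeta>T\right].\]
In particular, if $\zeta>T$ almost surely, then $\P(\zeta^N>T)\to1$ and $(u^N,v^N)$ converges in distribution to $(u,v)$ in $\DD([0,T],E)$.
\end{theorem}

No dissipativity is assumed, so the limit may explode. The next criterion excludes this. Its first hypothesis is the triangular condition of the theory of reaction-diffusion systems \cite{Mor,Pie}. It holds as soon as each bimolecular continuous reaction assembles its reactants into one larger complex: order the species by size and take $\alpha_{ij}=1$.

\begin{prop}\label{prop:global}
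Suppose that no type has a short loop. Suppose that, for some ordering of the species and some $\alpha_{ij}\ge0$ with $\alpha_{ii}>0$,
\begin{equation}\label{eq:tri}
\sum_{j\le i}\alpha_{ij}R_j(u)\le C(1+|u|)\qquad\text{for all $i$ and all $u\ge0$.}
\end{equation}
Suppose also that each discrete reaction with an abundant reactant has at most one scarce product. Then $\zeta=\infty$ almost surely.
\end{prop}

As an example, take an immobile gene $\mathrm G$ at $x_0$, repressed by the dimer of its own protein:
\[\mathrm G\to\mathrm G+\mathrm M,\quad\mathrm M\to\emptyset,\quad\mathrm M\to\mathrm M+\mathrm P_1,\quad\mathrm P_1\to\emptyset,\quad2\mathrm P_1\rightleftharpoons\mathrm P_2,\quad\mathrm G+\mathrm P_2\rightleftharpoons\mathrm G^*.\]
The mRNA $\mathrm M$ is scarce and mobile, and the third reaction is an emission. No type both binds and emits, as is the case whenever regulation acts on transcription. So there is no short loop and $\chi=0$. The model converges on every time interval, and the limit gene is switched off at a rate proportional to $u_2(t,x_0)$. If the mRNA is omitted and $\mathrm G$ emits $\mathrm P_1$ directly, the theorem still applies for $d\le2$, but there is a short loop for $d=3$. The next result shows what happens then.

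\begin{theorem}\label{thm:sharp}
\begin{enumerate}[(i)]
\item Suppose that Assumptions \ref{ass:dens} and \ref{ass:init} hold, and that $v_0$ is a single molecule whose type has a short loop. Then the time of the first discrete reaction tends to $0$ in probability.
\item Let $d=3$, $K\to\infty$ and $\sup_NlN^2/\log N<\infty$. Consider the network $2\mathrm P\to3\mathrm P$, with a large enough constant $\lambda$. There are data satisfying Assumption \ref{ass:init} for which $\zeta=1/(2\lambda)$, while $\zeta^N\to0$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
The density condition is thus optimal for $d=3$ and $\chi=0$, and for $d=1$ it only asks that the population diverge. We do not claim that it is optimal for $d=2$ or $\chi=1$. The restriction $d\le3$ is natural: an mRNA born on a gene creates there a mean concentration of order $t^{1-d/2}$, which is integrable only for $d\le3$. Finally, Theorem \ref{thm:main} does not contain the result of \cite{DH}, where the number of scarce molecules diverges. Nor do we treat reactions between two scarce molecules, or the consumption of proteins by a scarce molecule at a rate of order $K$.
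\end{remark}

\subsection{A truncation argument}
The \emph{frozen system} is the stochastic model without its discrete reactions. Its $n$ scarce molecules follow independent random walks, which the abundant ones do not influence. So we may condition on their paths. Define $\Theta^N_{b,r}$ as in \eqref{eq:theta}, from $u^N$ and $X^{N,b}$. The full model coincides with the frozen one until its first discrete reaction, which is triggered when some $\lambda_r\Theta^N_{b,r}$ reaches an independent exponential variable. Sections \ref{sec:apriori} to \ref{sec:v} concern the frozen system, under Assumption \ref{ass:dens}. All estimates are for large $N$. Constants may depend on the network and on $n$, but not on $N$ or on the scarce paths.

Given $T$, and $A$ such that $(B_A)$ holds at time $0$, let
\[\tau=T\wedge\inf\{t\ge0:\ (B_A)\text{ fails at time }t\}.\]
On $[0,\tau]$, the property $(B_{A+\nu})$ holds. So the stopped system has finitely many configurations, and $\la|u^N|,1\ra\le CA$.

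Let $\Delta_N$ be the discrete Laplacian, $T_t=e^{t\Delta_N}$, and $T_tf(x)=\la p_t(x-\cdot),f\ra$. Set $h_t=1/N+\sqrt t$. For fixed $D>0$, we have the standard bound
\begin{equation}\label{eq:hk}
p_{Dt}(x)\le Ch_t^{-d}e^{-|x|/h_t},\qquad0\le t\le1 .
\end{equation}
It follows by tilting each coordinate of the walk on $\mathbb Z^d$ with parameter $1/(Nh_t)$, and periodising. For $0<\delta\le1$, let
\[G_\delta(x)=\int_0^\delta h_t^{-d}e^{-|x|/2h_t}\,dt .\]
Then $G_1(0)\le C\Gamma_N$. Covering $\T$ by balls of radius $h_t$, we see that $(B_A)$ implies
\begin{equation}\label{eq:kato}
\sup_y\la|u^N|,G_\delta(y-\cdot)\ra\le CA\int_0^\delta h_t^{-d}\left(h_t^q+L/K\right)dt\le CA(\sqrt\delta+\eps).
\end{equation}
The following lemma spares us the computation of quadratic variations.

\begin{lemma}\label{lem:mart}
Let $V_t=V_0+\int_0^tY_s\,ds+Z_t$ on $[0,\tau]$, where $Y$ is bounded and $Z$ is a martingale with $Z_0=0$. If $|V|\le\kappa$, then
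\[\E\sup_{t\le\tau}\Big|\int_0^tY_s\,ds\Big|\le4\kappa+3\Big(\kappa\,\E\int_0^\tau|Y_s|\,ds\Big)^{1/2}.\]
\end{lemma}
\begin{proof}
It\^o's formula for $V^2$ gives $\E[Z]_\tau\le\kappa^2+2\kappa\,\E\int_0^\tau|Y_s|ds$. We conclude by Doob's inequality.
\end{proof}

\section{A priori bound on the continuous scale}\label{sec:apriori}
In this section, we propagate the bound on balls over a time that does not depend on $A$. This is what will allow us to iterate it as long as the limit equation has a solution. The scarce paths are fixed and arbitrary. A \emph{cylinder} of radius $\rho$ is a set $[(t-\rho^2)_+,t]\times B(x,\rho)$, and a \emph{slab} of radius $\rho$ is a set $[(t-\rho^2)_+,t]\times\T$. We view $Q$ as a measure in time and space, and we set $\rho_*=\max(1/N,K^{-1/q})$.

\begin{theorem}\label{thm:apriori}
Let $A,M\ge1$ and
\[m(\rho)=K\min(A\rho^q,M\rho^{d/2})+AL .\]
Suppose that at time $0$ every ball of radius $\rho\in[1/N,1]$ contains at most $m(\rho)$ abundant molecules. There exist $\rho_0>0$, depending only on $M$, and $A'$, depending only on $A$ and $M$, such that the following holds on $[0,\rho_0^2]$ with probability at least $1-C/K$. The system does not explode, it satisfies $(B_{A'})$ at all times, and
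\begin{equation}\label{eq:Qcyl}
Q(\Cy)\le A'(\rho^d+\eps),\qquad Q(\mathsf S)\le A'(\rho+\eps)
\end{equation}
for all cylinders $\Cy$ and slabs $\mathsf S$ of radius $\rho\in[\rho_*,\rho_0]$.
\end{theorem}

We use three classical exponential bounds. The third is Khas'minskii's lemma \cite{Kha}.

\begin{lemma}\label{lem:exp}
\begin{enumerate}[(i)]
\item Let $(\HH_k)$ be a filtration and let $\xi_k\ge0$ be $\HH_{k+1}$-measurable, with $\E[e^{\xi_k}|\HH_k]\le1+\pi_k$. With probability at least $1-e^{-z}$, we have $\sum_{j\le k}\xi_j\le\sum_{j\le k}\pi_j+z$ for all $k$.
\item Let $\mathcal N$ be a counting process with continuous compensator $\mathcal A$. With probability at least $1-e^{-z}$, we have $\mathcal N\le2\mathcal A+z$ at all times before explosion.
\item Let $\omega$ be a random walk, and let $U\ge0$ vanish outside a cylinder or slab $\Cy$. Suppose that $\E_{s,y}\int_s^\infty U(t,\omega_t)dt\le1/2$ for all $(s,y)$. Then
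\[\E_{s,y}\exp\int_s^\infty U(t,\omega_t)\,dt\le1+\P_{s,y}(\omega\text{ visits }\Cy).\]
\end{enumerate}
\end{lemma}
\begin{proof}
The first two points follow from the maximal inequality for the supermartingales $\prod_{j\le k}e^{\xi_j}/\E[e^{\xi_j}|\HH_j]$ and $\exp(\mathcal N-(e-1)\mathcal A)$. In (iii), the Markov property bounds the $k$-th moment of the integral by $k!\,2^{-k}$. So its exponential moment is at most $2$, and we apply this at the entrance time of $\Cy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:apriori}]
Let $\rho_0=c_0M^{-2}$ and $t_0=\rho_0^2$. The constants $c_0\le1/4$ and $\beta\ge1$ will be chosen at the end. Until then, $C$ does not depend on $A,M,\beta,c_0$. For $\rho\le1$ and $s\ge1$, we have
\[m(\rho)\ge K\rho^q+L,\qquad m(s\rho)\le s^qm(\rho).\]
We also set
\begin{equation}\label{eq:kappa}
\kappa(\rho)=\frac1K\int_0^{\rho^2}h_t^{-d}m(h_t)\,dt\le C\min(A\rho,M\sqrt\rho)+CA\eps .
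\end{equation}

Let $\mathcal Q$ be the family of cylinders with radius $\rho=2^{-j}\rho_0\ge\rho_*$, $j\ge0$, with final time in $\rho^2\mathbb N\cap(0,t_0]$, and with centre in a fixed maximal $\rho$-separated subset of $\T_N$. It has at most $C\rho_*^{-d-2}\le CK^5$ elements. Any cylinder in $[0,t_0]\times\T$ of radius $\rho\in[1/N,2\rho_0]$ is covered by $C$ elements of $\mathcal Q$ whose radius $\rho'$ satisfies $m(\rho')\le Cm(\rho)$. For $\rho<\rho_*$, this is because $m(\rho_*)\le2AL$.

\emph{Step 1: construction in path space.} We regard each reaction as killing its reactants and giving birth to its products. The initial molecules are born at time $0$. We number the abundant molecules in order of birth. When the molecule $k$ is born, we draw its whole random walk path $\omega^k$, up to time $t_0$. Living molecules follow their paths and react at the prescribed rates. This produces the frozen system, because the future of a path has no influence on the past of the system. The path $\omega^k$ remains defined after the death of the molecule.

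Let $\HH_k$ be the information available just before $\omega^k$ is drawn. It contains the earlier paths, and the species and birth point of $k$. For a cylinder $\Cy$, consider the following quantities, which increase with $k$:
\begin{itemize}
\item $\mathsf B_k(\Cy)$, the number of molecules $j\le k$ born in $\Cy$;
\item $\mathsf V_k(\Cy)$, the number of paths $\omega^j$, $j\le k$, that visit $\Cy$;
\item $\mathsf P_k(\Cy)=\sum_{j\le k}\P(\omega^j\text{ visits }\Cy\,|\,\HH_j)$;
\item $\mathsf L_k(\Cy)=l^{-1}\sum_{j'<j\le k}\int\ind\{\omega^{j'}_t=\omega^j_t,\ (t,\omega^j_t)\in\Cy\}\,dt$.
\end{itemize}
Molecules that are never born contribute zero. We say that $k$ is \emph{good} if $\mathsf B_k(\Cy)\le\beta m(\rho)$ for every $\Cy\in\mathcal Q$, where $\rho$ always denotes the radius of $\Cy$.

\emph{Step 2: births control visits.} Let $\Cy\in\mathcal Q$ have centre $x$ and final time $t$. A walk that visits $\Cy$ is in $B(x,C\rho)$ at time $t$ with conditional probability at least $1/2$. By \eqref{eq:hk}, a walk born at $(s,y)$, $s\le t$, thus visits $\Cy$ with probability at most
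\[C(\rho/h)^de^{-|x-y|/2h},\qquad h=\rho+\sqrt{t-s}.\]
Group the births according to $h\in[2^j\rho,2^{j+1}\rho)$, and cover each group by cylinders of radius $2^j\rho$. Since $q<d$, we obtain for good $k$
\begin{equation}\label{eq:P}
\mathsf P_k(\Cy)\le C\beta\sum_{j\ge0}2^{-jd}m(2^j\rho)\le C\beta m(\rho).
\end{equation}
We apply Lemma \ref{lem:exp} (i) with $z=6L$. Outside an event of probability $C/K$, we have $\mathsf V_k(\Cy)\le2\mathsf P_k(\Cy)+6L$ for all $k$ and all $\Cy\in\mathcal Q$. By covering, there is then a constant $C_1$ such that every good $k$ satisfies
\begin{equation}\label{eq:V}
\mathsf V_k(\Cy)\le C_1\beta m(\rho)\quad\text{for all cylinders of radius }\rho\in[1/N,2\rho_0].
\end{equation}

\emph{Step 3: visits control contacts.} For $\Cy\in\mathcal Q$, we have
\[\mathsf L_k(\Cy)-\mathsf L_{k-1}(\Cy)=\int U_k(t,\omega^k_t)\,dt,\qquad U_k(t,y)=\frac{\ind_\Cy(t,y)}l\,\#\{j<k:\omega^j_t=y\}.\]
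The function $U_k$ is $\HH_k$-measurable, and so is the event that $k-1$ satisfies \eqref{eq:V}. On this event, \eqref{eq:hk} shows that, for a new walk $\omega$ and $t\le\rho^2$,
\[\E_{s,y}\,U_k(s+t,\omega_{s+t})\le C\beta K^{-1}h_t^{-d}m(h_t).\]
As $\Cy$ has duration $\rho^2$, it follows that $\E_{s,y}\int U_k(t,\omega_t)dt\le C_2\beta\kappa(\rho)$ for all $(s,y)$. Let $\xi_k$ be the increment of $\mathsf L_k(\Cy)$ divided by $2C_2\beta\kappa(\rho)$ on this event, and $0$ elsewhere. We apply Lemma \ref{lem:exp} (iii), and then (i). Outside an event of probability $C/K$, every $k$ that satisfies \eqref{eq:V} also satisfies
\begin{equation}\label{eq:L}
\mathsf L_k(\Cy)\le C\beta\kappa(\rho)\left(\mathsf P_k(\Cy)+6L\right),\qquad\mathsf L_k(\mathsf S)\le C\beta\kappa(\rho)(k+6L),
\end{equation}
for all $\Cy\in\mathcal Q$. Here $\mathsf S$ is the slab with the same time interval as $\Cy$. The second bound is proved like the first, with the probability of a visit bounded by $1$.

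\emph{Step 4: contacts control births.} Consider the number of reactions and emissions that take place in $\Cy\in\mathcal Q$. Before the birth of $k$, only molecules $j<k$ are alive. So the compensator of this number, at the birth time of $k$, is at most
\[C\left(K\rho^2+\rho^2\mathsf V_{k-1}(\Cy)+\mathsf L_{k-1}(\Cy)\right).\]
The first term accounts for emissions and for reactions without reactant. It is at most $Cm(\rho)$, since $q\le2$. By Lemma \ref{lem:exp} (ii) and the hypothesis on the initial molecules, outside an event of probability $C/K$,
\begin{equation}\label{eq:B}
\mathsf B_k(\Cy)\le C\left(m(\rho)+\rho^2\mathsf V_{k-1}(\Cy)+\mathsf L_{k-1}(\Cy)\right)\quad\text{for all $k$ and all }\Cy\in\mathcal Q.
\end{equation}

\emph{Step 5: induction.} We work outside the three exceptional events. If $k-1$ is good, then \eqref{eq:P}--\eqref{eq:B} give
\[\mathsf B_k(\Cy)\le C_3\left(1+\beta\rho_0^2+\beta^2\kappa(\rho_0)\right)m(\rho),\]
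with $C_3\ge1$. By \eqref{eq:kappa}, $\kappa(\rho_0)\le C\sqrt{c_0}$ for large $N$. We choose $\beta=2C_3$, and then $c_0$ so small that the bracket is at most $2$. Then $k$ is good. Since $0$ is good, every $k$ is good.

From now on, constants may depend on $A$ and $M$. At most $CK$ molecules are born before $t_0$, so there is no explosion. The property $(B_{A'})$ follows from \eqref{eq:V}, larger balls being covered by balls of radius $\rho_0$. Finally, $Q\le2K^{-1}\sup_k\mathsf L_k$ as measures. So \eqref{eq:kappa}, \eqref{eq:P} and \eqref{eq:L} give $Q(\mathsf S)\le C(\rho+\eps)$ and $Q(\Cy)\le C(\rho+\eps)(\rho^q+\eps)$. As $1+q\ge d$, this proves \eqref{eq:Qcyl}.
\end{proof}

\section{Convergence of the continuous scale}\label{sec:u}
The scarce paths are still fixed, and constants may now depend on $A$ and $T$. We first replace the on-site products by products of regularised concentrations.

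For a function $W$ on $\T_N^2$, let $\Pi_{jk}(W)=K^{-2}\sum W(y,z)$. The sum runs over the positions $(y,z)$ of the ordered pairs of distinct molecules of species $j$ and $k$. For a function $\varphi$ on $\T_N$, set
\[w_t[\varphi](y,z)=\la p_{D_jt}(y-\cdot)\,p_{D_kt}(z-\cdot),\varphi\ra .\]
Then $\Pi_{jk}(w_0[\varphi])=\la Q_{jk},\varphi\ra$, and $w_t[\varphi]$ solves the backward equation of two independent walks.

\begin{lemma}\label{lem:repl}
We have $\E\int_0^\tau\la Q,1\ra ds\le C$. For $\|\varphi\|_\infty\le1$ and $0<\delta\le1$,
\[\limsup_{N\to\infty}\E\sup_{t\le\tau}\Big|\int_0^t\left\la Q_{jk}-T_{D_j\delta}u_j^N\,T_{D_k\delta}u_k^N,\varphi\right\ra ds\Big|\le C\delta^{1/4}.\]
\end{lemma}
\begin{proof}
Let $W=\int_0^\delta w_t[\varphi]dt$, $V=\Pi_{jk}(W)$ and $\kappa=\sqrt\delta+\eps$. Since $|W(y,z)|\le CG_\delta(y-z)$, the bound \eqref{eq:kato} shows that $|V|\le C\kappa$. It also shows that adding or removing one molecule changes $V$ by at most $C\kappa/K$. Reactions and emissions occur at a total rate of at most $CK(1+\la Q,1\ra)$. So Dynkin's formula reads
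\begin{equation}\label{eq:dyn2}
V_t=V_0+\int_0^t\left(\Pi_{jk}(w_\delta[\varphi])-\la Q_{jk},\varphi\ra+\beta_s\right)ds+Z_t,\qquad|\beta_s|\le C\kappa(1+\la Q,1\ra),
\end{equation}
where $Z$ is a martingale. Take $\varphi=1$, sum over $j,k$ and take expectations:
\[\E\int_0^\tau\la Q,1\ra ds\le C\delta^{-d/2}+C\kappa\,\E\int_0^\tau\la Q,1\ra ds .\]
For a small fixed $\delta$, this proves the first claim. The same identity then shows that $\E\int_0^\tau\Pi_{jk}(w_\delta[1])ds\le C$, uniformly in $\delta$. As $|w_\delta[\varphi]|\le w_\delta[1]$, Lemma \ref{lem:mart} applied to \eqref{eq:dyn2} gives
\[\E\sup_{t\le\tau}\Big|\int_0^t\left(\Pi_{jk}(w_\delta[\varphi])-\la Q_{jk},\varphi\ra\right)ds\Big|\le C\sqrt\kappa .\]
Finally, $\Pi_{jk}(w_\delta[\varphi])$ differs from $\la T_{D_j\delta}u_j^N\,T_{D_k\delta}u_k^N,\varphi\ra$ only by the diagonal terms, whose sum is at most $C\delta^{-d/2}/K$.
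\end{proof}

\begin{theorem}\label{thm:u}
Suppose that Assumption \ref{ass:init} holds, and that the paths $X^{N,b}$ converge locally uniformly to continuous paths $X^b$. Let $u$ solve \eqref{eq:pde}, let $T<\zeta_0$, and let $M\ge1+3\sup_{t\le T}\|u(t)\|_{L^2}$. There exists $A'$, depending only on $A,M,T$, such that $(B_{A'})$ holds on $[0,T]$ with probability tending to $1$. Moreover, in probability, $u^N\to u$ weakly, uniformly on $[0,T]$, and $Q_{jk}\to u_ju_k$ as measures on $[0,T]\times\T$. In particular, $u(t)$ is non-negative and satisfies \eqref{eq:morrey}.
\end{theorem}
\begin{proof}
\emph{Step 1: the a priori bound applies.} If $A\rho^q\le M\rho^{d/2}$, the hypothesis of Theorem \ref{thm:apriori} is $(B_A)$. The other radii are bounded away from $0$. Since $u_0$ is absolutely continuous, the masses of balls under $u^N(0)$ converge uniformly, and their limits are at most $(2\rho)^{d/2}\|u_0\|_{L^2}\le(M-1)\rho^{d/2}$. So the hypothesis holds for large $N$. Let $t_0=\rho_0^2\wedge T$, and define $\tau$ with the horizon $t_0$ and the constant $A'$ of Theorem \ref{thm:apriori}. Then $\P(\tau=t_0)\to1$.

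\emph{Step 2: tightness.} For smooth $\varphi$ and $t\le\tau$,
\[\la u_i^N(t)-u^N_i(0),\varphi\ra=\int_0^t\Big(\la u_i^N,D_i\Delta_N\varphi\ra+\la R_i^N,\varphi\ra+\sum_be_{a_bi}\varphi(X^{N,b}_s)\Big)ds+Z_t .\]
The martingale satisfies $\E Z_\tau^2\le C_\varphi K^{-1}\E\int_0^\tau(1+\la Q,1\ra)ds\to0$. The bound on slabs in \eqref{eq:Qcyl} controls the modulus of continuity of the integral. Hence the stopped process $u^N$ is tight with continuous limits, and the measures $Q_{jk}\ind_{[0,\tau]}$ are tight. Let $(\bar u,(\Lambda_{jk}))$ be a limit point in distribution. Almost surely, $\bar u$ is a measure-valued weak solution of \eqref{eq:pde}, with $\Lambda_{jk}$ in place of $u_ju_k$. Testing against Fourier modes, it is also a mild solution. By \eqref{eq:Qcyl}, for all $\rho\le\rho_0$,
\[\Lambda_{jk}(\Cy)\le C\rho^d,\qquad\Lambda_{jk}(\mathsf S)\le C\rho .\]

\emph{Step 3: identification.} Split $\II_i\Lambda_{jk}(t)$ according to $t-s\in(\rho^2/4,\rho^2]$, with $\rho\in\rho_02^{-\mathbb N}$. By the Gaussian bound and the estimate on cylinders, each piece is at most $C$ in $L^\infty$. By the estimate on slabs, it is at most $C\rho$ in $L^1$. So it is at most $C\sqrt\rho$ in $L^2$, and the sum is bounded in $L^2$. The other forcing terms have bounded mass, and $t^{-d/4}$ is integrable. Therefore $\bar u\in L^\infty([0,t_0],L^2)$.

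We can now let $N\to\infty$, and then $\delta\to0$, in Lemma \ref{lem:repl}. The first limit uses the uniform convergence of $p_{D\delta}$ to the heat kernel. The second uses $\bar u\in L^\infty([0,t_0],L^2)$. We get $\Lambda_{jk}=\bar u_j\bar u_k$. By Lemma \ref{lem:pde} (i), $\bar u=u$. This proves the theorem on $[0,t_0]$.

\emph{Step 4: iteration.} At time $t_0$, the configuration satisfies $(B_{A'})$ with probability tending to $1$, and it converges in probability to $u(t_0)$. Every subsequence has a further subsequence along which both facts hold almost surely, the first one for large $N$. By the Markov property, we can repeat the argument from time $t_0$, with $A'$ in place of $A$. The radius $\rho_0$ depends only on $M$, so we reach $T$ in finitely many steps.
\end{proof}

\section{Jump rates of the discrete scale}\label{sec:v}
Weak convergence gives no information on $u_i^N$ at the position of a scarce molecule. In this section, we prove that the time integral of this quantity converges. The scarce molecules now perform their random walks, and Assumption \ref{ass:init} holds. We fix one molecule, of a type $a$ that binds some species, and we write $X$ for its position on $\T_N$. The symbol $\sum_b'$ denotes a sum over the other scarce molecules. Constants may depend on a lower bound for the distances between immobile molecules.

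\subsection{Weighted estimates}
In this subsection $d\in\{2,3\}$, and short loops are allowed. For $f\ge0$ on $\T_N$, set
\[I_k(f)=\E\int_0^\tau\la u_k^N,f(\cdot-X_s)\ra ds,\qquad J_{jk}(f)=\E\int_0^\tau\la Q_{jk},f(\cdot-X_s)\ra ds .\]
Let $J$ be the sum of the $J_{jk}$ over the reacting pairs. Lemma \ref{lem:repl} gives $J(1)\le C$. We also set
\[\|f\|_*=\la1,f\ra+\sup\la|u|,f\ra+{\sum_b}'\,\E\int_0^Tf(X^{N,b}_s-X_s)\,ds,\]
where the supremum is over all configurations $u$ that satisfy $(B_{A+\nu})$.

A \emph{weight} is a function $f(x)=\phi(1/N+|x|)$, where $\phi>0$ is non-increasing on $(0,1]$ and $\rho^{d-1/2}\phi(\rho)$ is non-decreasing. We will use the weights
\[f_\alpha(x)=(1/N+|x|)^{-\alpha},\qquad g=\begin{cases}2+\log f_1&(d=2),\\f_1&(d=3),\end{cases}\qquad g_\delta=\min\left(g,\delta^{1/4}f_{d-3/2}\right),\]
with $0\le\alpha\le d-1/2$. We have $G_1\le Cg$. Since $e^{-|x|/2h_t}\le Ch_t^{d-3/2}f_{d-3/2}(x)$, we also have $G_\delta\le Cg_\delta$.

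Every weight satisfies
\begin{equation}\label{eq:A1}
\la h^{-d}e^{-|x-\cdot|/2h},f\ra\le Cf(x),\qquad1/N\le h\le2 .
\end{equation}
Indeed, let $\rho=1/N+|x|$. Where $1/N+|y|\ge\rho/2$, we have $f(y)\le Cf(x)$. On the remaining set, the kernel is at most $C\rho^{-d}$, and the integral of $f$ is at most $C\rho^df(x)$. From \eqref{eq:hk} and \eqref{eq:A1}, for fixed $D>0$ and bounded $t$,
\begin{equation}\label{eq:Tf}
T_{Dt}f_\alpha\le C\min(f_\alpha,h_t^{-\alpha}).
\end{equation}

Next, let $f\ge0$ be a non-increasing function of $|x|$, and let $\rho(s)$ be the maximum of $1/N+|x|$ on $\{f>s\}$. Under $(B_{A+\nu})$,
\begin{equation}\label{eq:layer}
\la|u|,f\ra\le C\int_0^{f(0)}\rho(s)^q\,ds+Cf(0)L/K .
\end{equation}
The difference $X^{N,b}-X$ is either a non-degenerate random walk or a constant bounded away from $0$. So \eqref{eq:Tf} and \eqref{eq:layer} yield
\begin{equation}\label{eq:star}
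\|g_\delta\|_*\le C(\delta^{1/4}+\eps),\qquad\text{and}\qquad\|f_\alpha\|_*\le C\quad\text{if $d=3$ and $\alpha\le1$}.
\end{equation}

\begin{lemma}\label{lem:two}
Let $f$ be a weight.
\begin{enumerate}[(i)]
\item With $\hat f=\int_0^1T_{(D_k+D_a)t}f\,dt$, we have
\[I_k(f)\le C\left(\|\hat f\|_*+J(\hat f)+e_{ak}\hat f(0)\right).\]
\item Let $0<\theta\le1$. Let $\tilde f$ be such that, for all $y$ and all $u$ satisfying $(B_{A+\nu})$,
\begin{equation}\label{eq:tilde}
\left\la|u|,G_\theta(y-\cdot)\min(f(y),f(\cdot))\right\ra+\eps f(y)\le\tilde f(y).
\end{equation}
Then, with $C$ independent of $\theta$,
\[J_{jk}(f)\le C\left(\|\tilde f\|_*+J(\tilde f)+e_{aj}I_k(gf)+e_{ak}I_j(gf)\right)+C_\theta\|f\|_* .\]
\item Summing over the reacting pairs $(j,k)$, we have
\[J(f)\le C\|f\|_*+C\sum\left(e_{aj}I_k(gf)+e_{ak}I_j(gf)\right).\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Apply Dynkin's formula to $V=\la u^N_k,\hat f(\cdot-X)\ra\ge0$, and note that $V_0\le\|\hat f\|_*$. The motion of the molecules contributes $\la u_k^N,(T_{D_k+D_a}f-f)(\cdot-X)\ra$ to the drift, and $T_{D_k+D_a}f\le C\la1,f\ra=C\la1,\hat f\ra$. Deaths decrease $V$. A birth at $y$ increases it by at most $\hat f(y-X)/K$. So the bimolecular reactions contribute at most $CJ(\hat f)$, and the emissions of our molecule at most $Te_{ak}\hat f(0)$. All other births contribute at most $C\|\hat f\|_*$.

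(ii) Let $\bar w_t(x,y,z)=w_t[(T_{D_at}f)(\cdot-x)](y,z)$. It solves the backward equation of three independent walks, with constants $D_a,D_j,D_k$. By \eqref{eq:hk} and the triangle inequality,
\[p_{D_jt}(y-y')\,p_{D_kt}(z-y')\le Ch_t^{-d}e^{-|y-z|/2h_t}\ h_t^{-d}e^{-|y-y'|/2h_t},\]
and the same holds with $z$ in place of $y$ in the last factor. Using \eqref{eq:A1} twice, we get
\[\bar w_t(x,y,z)\le Ch_t^{-d}e^{-|y-z|/2h_t}\min\left(f(y-x),f(z-x)\right).\]
Apply Dynkin's formula to $V=\int_0^\theta\Pi_{jk}(\bar w_t(X,\cdot,\cdot))\,dt\ge0$, and note that $V_0\le C\|\tilde f\|_*$. The motion contributes
\[\Pi_{jk}(\bar w_\theta(X,\cdot,\cdot))-\la Q_{jk},f(\cdot-X)\ra\]
to the drift, and the first term is at most $C_\theta\|f\|_*$. Deaths decrease $V$. By \eqref{eq:tilde}, the birth of at most $\nu$ molecules at $y$ increases $V$ by at most $C\tilde f(y-X)/K$. Here the term $\eps f$ accounts for the pairs of newborn molecules, since $G_1(0)/K\le C\eps$. So the continuous reactions and the emissions of the other molecules contribute at most $C(\|\tilde f\|_*+J(\tilde f))$. When our molecule emits $j$ or $k$, we use a finer bound: $V$ increases by at most $CK^{-1}\la u^N_k,(gf)(\cdot-X)\ra$ or $CK^{-1}\la u^N_j,(gf)(\cdot-X)\ra$ respectively. This gives the remaining terms.

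(iii) By \eqref{eq:kato}, we may take $\tilde f=C(\sqrt\theta+\eps)f$ in (ii). We sum over the reacting pairs. Since $J(f)$ is finite, the term $J(\tilde f)$ is absorbed for a small fixed $\theta$.
\end{proof}

\begin{prop}\label{prop:J}
Let $(j,k)$ be a reacting pair. If $d=3$, suppose that $a$ does not emit both $j$ and $k$. Then, for $0<\delta\le1$,
\[J_{jk}(g_\delta)\le C\left(\delta^{1/4}+\eps(\log N)^\chi\right).\]
Moreover, $J(g)\le C(\log N)^\chi$.
\end{prop}
\begin{proof}
If $f=f_\alpha$ is a weight with $\alpha<2$, then $\hat f\le C$ by \eqref{eq:Tf}. So Lemma \ref{lem:two} (i) gives
\begin{equation}\label{eq:I}
I_k(f_\alpha)\le C\qquad\text{for every species $k$.}
\end{equation}
For $d=2$, we have $gg_\delta\le C\delta^{1/4}f_1$. The first claim follows from Lemma \ref{lem:two} (iii), \eqref{eq:star} and \eqref{eq:I}. The second follows from $g\le Cg_1$.

Let $d=3$. Lemma \ref{lem:two} (iii) and \eqref{eq:I} with $\alpha=7/4$ give $J(f_{3/4})\le C$. By \eqref{eq:Tf}, we have $\hat f_{5/2}\le Cf_{1/2}\le Cf_{3/4}$ and $\hat f_2\le C\log N$. Hence, by Lemma \ref{lem:two} (i),
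\begin{equation}\label{eq:I52}
I_k(f_{5/2})\le C\quad\text{if }e_{ak}=0,\qquad I_k(f_2)\le C\log N\quad\text{for every }k .
\end{equation}
Now apply Lemma \ref{lem:two} (iii) to $f_1$. If $\chi=0$, every non-zero term $e_{aj}I_k(f_2)$ has $e_{ak}=0$, and so is bounded. In all cases $J(f_1)\le C(\log N)^\chi$.

It remains to apply Lemma \ref{lem:two} (ii) with $f=g_\delta$ and $\theta=1$. We split the bracket in \eqref{eq:tilde} at the distance $\rho=(1/N+|y|)^{3/4}$ from $y$. By \eqref{eq:layer}, the inner part is at most $Cg_\delta(y)(\rho+\eps)$. The outer part is at most $C\rho^{-1}\|g_\delta\|_*$. Since $\rho\,g_\delta(y)\le\delta^{1/4}f_{3/4}(y)$, we may take
\[\tilde f=C\eps f_1+C(\delta^{1/4}+\eps)f_{3/4}.\]
Then $\|\tilde f\|_*+J(\tilde f)\le C(\delta^{1/4}+\eps(\log N)^\chi)$. Finally, $gg_\delta\le\delta^{1/4}f_{5/2}$ and $e_{aj}e_{ak}=0$. So \eqref{eq:I52} bounds the two emission terms by $C\delta^{1/4}$.
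\end{proof}

\subsection{Convergence of the rates}
Let $d\le3$, let $i$ be a species that $a$ binds, and let $D=D_i+D_a$. Set
\[\Theta^N(t)=\int_0^tu_i^N(s,X_s)\,ds,\qquad\Theta^{N,\delta}(t)=\int_0^t\left(T_{D\delta}u_i^N(s)\right)(X_s)\,ds .\]
Let $H=\int_0^\delta p_{Dt}\,dt\le CG_\delta$ and $V=\la u_i^N,H(\cdot-X)\ra$. On $[0,\tau]$, we have $0\le V\le C(\sqrt\delta+\eps)$ by \eqref{eq:kato}. Since $D\Delta_NH=p_{D\delta}-p_0$, Dynkin's formula is the Tanaka formula
\begin{equation}\label{eq:tanaka}
V_t=V_0+\Theta^{N,\delta}(t)-\Theta^N(t)+e_{ai}H(0)\,t+\int_0^t\beta_s\,ds+Z_t,
\end{equation}
where $Z$ is a martingale and
\[\beta_s=\la R_i^N,H(\cdot-X_s)\ra+{\sum_b}'e_{a_bi}H(X^{N,b}_s-X_s).\]

By the theorems of Donsker and Skorokhod, we may assume that the scarce paths converge almost surely, locally uniformly, to the Brownian motions $X^b$. Let $u$ be the corresponding solution of \eqref{eq:pde}, and set
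\[\Omega_{T,M}=\Big\{\zeta_0>T,\ 1+3\sup_{t\le T}\|u(t)\|_{L^2}\le M\Big\}.\]

\begin{theorem}\label{thm:v}
Suppose that $a$ has no short loop, and let $\Theta$ be the integral \eqref{eq:theta} for the chosen molecule and the species $i$. On $\Omega_{T,M}$, $\Theta(T)$ is almost surely finite, and $\Theta^N\to\Theta$ in probability, uniformly on $[0,T]$. Moreover, for $t\le T$ and $\delta\le1$,
\begin{equation}\label{eq:small}
\E\left[\Theta(t)\,;\ \Omega_{T,M}\right]\le C\left(\delta^{1/4}+t\delta^{-d/2}\right).
\end{equation}
The constant depends only on $A,M,T,n$ and the minimal distance between immobile molecules.
\end{theorem}
\begin{proof}
We define $\tau$ with the constant $A'$ of Theorem \ref{thm:u}. Applying that theorem conditionally on the scarce paths, we get $\P(\tau<T,\ \Omega_{T,M})\to0$. We claim that
\begin{equation}\label{eq:beta}
e_{ai}H(0)+\E\int_0^\tau|\beta_s|\,ds\le C\left(\delta^{1/4}+\eps(\log N)^\chi\right).
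\end{equation}
For $d=1$, this follows from $H\le C\sqrt\delta$ and Lemma \ref{lem:repl}. For $d\ge2$, we have $e_{ai}=0$ and $H\le Cg_\delta$. A bimolecular reaction with $\gamma_{r,i}\ne0$ has $i$ as a reactant or as a product. In both cases, if $d=3$, the type $a$ does not emit its two reactants. So \eqref{eq:beta} follows from \eqref{eq:star} and Proposition \ref{prop:J}.

Taking expectations in \eqref{eq:tanaka} gives $|\E\Theta^N(\tau)-\E\Theta^{N,\delta}(\tau)|\le C$. As $\Theta^{N,1}(\tau)\le C$, both expectations are bounded uniformly in $\delta$. So Lemma \ref{lem:mart} and \eqref{eq:beta} yield
\begin{equation}\label{eq:cauchy}
\limsup_{N\to\infty}\E\sup_{t\le\tau}\left|\Theta^N(t)-\Theta^{N,\delta}(t)\right|\le C\delta^{1/4}.
\end{equation}

We now work on $\Omega_{T,M}$. Let $\Theta^\delta$ be defined as $\Theta$, with $e^{\delta D\Delta}u_i$ in place of $u_i$. By Theorem \ref{thm:u}, $\Theta^{N,\delta}\to\Theta^\delta$ uniformly, in probability. By \eqref{eq:cauchy} and Fatou's lemma, the family $\Theta^\delta$ is Cauchy in $L^1$ for the uniform norm, as $\delta\to0$. Its limit $\Theta^0$ is continuous, vanishes at $0$, and is within $C\delta^{1/4}$ of $\Theta^\delta$ in this norm. Using \eqref{eq:cauchy} again, $\Theta^N\to\Theta^0$ uniformly, in probability.

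For $0<s<t$, Lemma \ref{lem:pde} (iii) shows that $u_i$ is continuous in a neighbourhood of the graph of our molecule over $[s,t]$. So $\Theta^0(t)-\Theta^0(s)$ is the integral of $u_i$ along this graph. Letting $s\to0$ gives $\Theta=\Theta^0$. Finally, \eqref{eq:small} follows from $\Theta^\delta(t)\le Ct\delta^{-d/2}$.
\end{proof}

\section{Convergence}\label{sec:conv}
\subsection{Proof of the main result}
Every state is the limit of data satisfying Assumption \ref{ass:init}. So Theorems \ref{thm:u} and \ref{thm:v} show that each step of the construction of Section \ref{sec:hybrid} is well defined. By Assumption \ref{ass:imm}, each jump leads to a state. Hence the hybrid process exists.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the first jump.} We use the coupling of Section \ref{sec:v}, and the same exponential variables for all $N$ and for the limit. By a diagonal argument over rational $T$ and integer $M$, every subsequence has a further subsequence along which the following holds almost surely, for each $T'<\zeta_0$. The frozen system and all the $\Theta^N_{b,r}$ converge uniformly on $[0,T']$. Moreover, for some random $A'$ and all large $N$, the property $(B_{A'})$ holds on $[0,T']$.

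Let $\sigma^N$ and $\sigma$ be the times of the first discrete reaction. The functions $\lambda_r\Theta_{b,r}$ are continuous and non-decreasing, and the exponential variables are independent of them. So, almost surely, no variable is the level of a flat piece of its function, no two pairs are triggered together, and none is triggered at a given time $T$. Let $T_N\to T$. Along the subsequence, we deduce two facts.
\begin{enumerate}[(a)]
\item If $\zeta_0>T$ and the limit has no jump on $[0,T]$, then for large $N$ the stochastic model has no discrete reaction and no explosion on $[0,T_N]$. Its path converges uniformly.
\item If $\sigma<T\wedge\zeta_0$, then $\sigma^N\to\sigma$, and the same pair $(b,r)$ is triggered for large $N$. The paths before the jump converge uniformly. The jump changes a bounded number of abundant molecules. So the configurations just after it satisfy Assumption \ref{ass:init}, with limit $(u(\sigma),v(\sigma))$.
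\end{enumerate}

\emph{Step 2: induction on the number of jumps.} Let $\mathcal E^N_k$ be the event that $\zeta^N>T_N$ and that exactly $k$ discrete reactions occur on $[0,T_N]$. Define $\mathcal E_k$ in the same way for the limit, on $[0,T]$. We reparametrise all paths linearly by $[0,1]$. We claim that
\begin{equation}\label{eq:ind}
\liminf_{N\to\infty}\E\left[F_N(u^N,v^N)\,;\ \mathcal E^N_k\right]\ge\E\left[F(u,v)\,;\ \mathcal E_k\right].
\end{equation}
The claim is made for all data satisfying Assumption \ref{ass:init}, all $T_N\to T>0$, and all measurable $F_N,F\ge0$ such that $\liminf F_N(\omega_N)\ge F(\omega)$ whenever $\omega_N\to\omega$ in $\DD([0,1],E)$.

We may argue along a subsequence as in Step 1. For $k=0$, the claim follows from (a) and Fatou's lemma. For $k\ge1$, we condition on the path up to the first jump and use the strong Markov property. On the event in (b), consider $F_N$ and $F$ as functions of the remaining path. They still satisfy the hypothesis. Indeed, the concatenation of the first pieces with convergent second pieces converges in the Skorokhod topology, by a piecewise linear change of time. So the claim for $k-1$ applies, with horizons $T_N-\sigma^N\to T-\sigma$. Fatou's lemma then gives \eqref{eq:ind}.

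Summing \eqref{eq:ind} over $k$ proves the inequality of the theorem. If $\zeta>T$ almost surely, we apply it to $1$, to $F$ and to $\|F\|_\infty-F$, and we obtain the convergence in distribution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Only reactions of constant rate increase the number of scarce molecules. This number is therefore dominated by a linear birth process, and it is bounded on $[0,\zeta)$ when $\zeta<\infty$. On this event, Lemma \ref{lem:global} shows that $\|u\|_{L^2}$ and the supremum in \eqref{eq:morrey} are bounded on $[\zeta/2,\zeta)$. So the jumps accumulate at $\zeta$.

Let $\Sigma_A$ be the set of states for which these three quantities are at most $A$, and whose immobile molecules occupy some of the initial immobile positions. We apply Lemma \ref{lem:pde} (i), and then \eqref{eq:small} with $\delta$ and $t$ small. This gives $t_A>0$ such that, from any state of $\Sigma_A$, there is no jump before $t_A$ with probability at least $1/2$. By the conditional Borel--Cantelli lemma, the jump times tend to infinity if infinitely many jumps end in $\Sigma_A$. Since this holds for every integer $A$, we have $\P(\zeta<\infty)=0$.
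\end{proof}

\subsection{Optimality of the assumptions}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (i)]
Let $i$ be the species of Definition \ref{def:loop}. By Lemma \ref{lem:pde} (i), for large $M$ and all small $T$, the event $\Omega_{T,M}$ has probability $1$. We define $\tau$ with the constant of Theorem \ref{thm:u}, so that $\P(\tau=T)\to1$. It suffices to prove that $\Theta^N(T)\to\infty$ in probability. Fix $z>0$, and let $\tau'=\tau\wedge\inf\{t:\Theta^N(t)\ge z\}$. We must show that $\P(\tau'=T)\to0$. Taking expectations in \eqref{eq:tanaka}, with $\delta=1$, we get
\begin{equation}\label{eq:loop}
\E\Big[e_{ai}H(0)\,\tau'+\int_0^{\tau'}\beta_s\,ds\Big]\le z+C .
\end{equation}

Suppose first that $e_{ai}>0$. The local limit theorem gives $H(0)\ge c\,\Gamma_N$. By \eqref{eq:star} and Proposition \ref{prop:J}, $\E\int_0^\tau|\beta_s|ds\le C(\log N)^\chi=o(\Gamma_N)$. Hence $\E\tau'\to0$.

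Otherwise $d=3$ and $e_{ai}=0$. A reaction whose two reactants are emitted by $a$ does not consume $i$, so it contributes a non-negative term to $\beta$. One of them, with reactants $j,k$, has $\gamma_{r,i}>0$. The other terms of $\beta$ have bounded expected integrals, by \eqref{eq:star} and Proposition \ref{prop:J}. So \eqref{eq:loop} gives
\[\E\int_0^{\tau'}\la Q_{jk},H(\cdot-X_s)\ra ds\le C(z+1).\]
It is now enough to show that the same integral over $[0,T]$ tends to infinity in probability. Let $X^1$ be the limit path of our molecule. By Theorem \ref{thm:u}, $Q_{jk}\to u_ju_k$. By the local limit theorem, $H(x)\ge c/|x|$ for large $N$, outside any fixed neighbourhood of $0$, with $c$ independent of the neighbourhood. By Fubini's theorem, it remains to prove that, for each $s\in(0,T]$, almost surely
\begin{equation}\label{eq:div}
\int_\T\frac{u_j(s,x)\,u_k(s,x)}{|x-X^1_s|}\,dx=\infty .
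\end{equation}

By Lemma \ref{lem:pde} (ii) and H\"older's inequality, we may replace $u_ju_k$ by $S_jS_k$. Consider the events
\[\Big\{\sup_{t\le4^{-m}}|X^1_{s-t}-X^1_s|\le2^{-m}\Big\},\qquad m\text{ large}.\]
By scaling, their probabilities are bounded below. By Blumenthal's zero-one law, infinitely many of them occur. On the $m$-th event, $S_j(s,\cdot)$ and $S_k(s,\cdot)$ are at least $c2^m$ on $B(X^1_s,2^{-m})$. So the shell $2^{-m-1}<|x-X^1_s|\le2^{-m}$ contributes at least a fixed positive constant to the integral. This proves \eqref{eq:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (ii)]
Let $D$ be the diffusion constant. We put two molecules on each of $\lfloor K^{1/3}\rfloor^3$ evenly spaced sites. A ball of radius $\rho$ contains at most $C(1+K\rho^3)$ molecules, so Assumption \ref{ass:init} holds with $u_0=2$. The limit solves $u'=\lambda u^2$, and $\zeta=1/(2\lambda)$.

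If we ignore the molecules that arrive from other sites, the occupation numbers of these sites dominate independent birth and death chains. From the state $m$, such a chain goes up at rate $\lambda m(m-1)/l$ and down at rate $6DN^2m$. A step is thus upward with probability $(m-1)/(m-1+\theta)$, where $\theta=6DK/(\lambda N)$. The hypothesis $K\le CN\log N$ implies $K/N\le C\log K$, so $\theta\le C\lambda^{-1}\log K$.

Let $k_0=\lceil2\theta\rceil$. For $\lambda$ large enough, the first $k_0$ steps are all upward with probability
\[\prod_{k=1}^{k_0}\frac k{k+\theta}\ge\frac{k_0!}{(2k_0)^{k_0}}\ge(2e)^{-k_0}\ge cK^{-1/2}.\]
At and above the level then reached, steps are upward with probability at least $2/3$. Hence, with probability at least $c'K^{-1/2}$, the chain is at least $2+k/4$ after $k$ steps, for every $k$. Given such a sequence of steps, the holding times have total mean at most $Cl$. So each chain explodes before time $2Cl$ with probability at least $c'K^{-1/2}/2$. There are about $K$ independent chains, and $l\to0$. Therefore $\zeta^N\to0$ in probability.
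\end{proof}

\appendix
\section{Existence and regularity for the limit equation}\label{sec:app}
We use the smoothing estimate
\begin{equation}\label{eq:smooth}
\|e^{t\Delta}F\|_{L^{p_2}}\le Ct^{-\frac d2\left(\frac1{p_1}-\frac1{p_2}\right)}\|F\|_{L^{p_1}},\qquad1\le p_1\le p_2\le\infty,
\end{equation}
for bounded $t$. For $p_1=1$, it holds for finite measures.

\begin{proof}[Proof of Lemma \ref{lem:pde}]
(i) The mild form is $u_i=e^{tD_i\Delta}u_{0,i}+S_i+\II_iR_i(u)$. We have
\[\|R(u)-R(u')\|_{L^1}\le C\left(1+\|u\|_{L^2}+\|u'\|_{L^2}\right)\|u-u'\|_{L^2}.\]
The sources have bounded mass, and $t^{-d/4}$ is integrable. So the mild form is a contraction on a ball of $L^\infty([0,t],L^2)$, for a time $t$ that depends only on $M$ and $n$. Its values are continuous in $L^2$. All the claims follow in the usual way.

(ii) By \eqref{eq:smooth} with $p_1=1$, both $S_i$ and $u_i$ are locally bounded on $(0,\zeta_0)$ in $L^p$, for all $p<3$. So $R(u)$ is locally bounded in $L^p$ for all $p<3/2$. A second use of \eqref{eq:smooth} shows that $\II_iR_i(u)$ is locally bounded in $L^p$ for all $p<\infty$.

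(iii) Let $F(s)$ be measures of bounded total variation. If $d=1$, then $\II_iF$ is continuous by \eqref{eq:smooth}, and we are done. Let $d\ge2$. If $F$ coincides near a point with an element of $L^\infty_tL^p_x$, $p>d/2$, then $\II_iF$ is continuous near this point. This follows from \eqref{eq:smooth} and the smoothness of the heat kernel away from its pole. Near $(t,X^b_t)$ there is no source of $i$. For $d=2$ we conclude, because $R_i(u)$ is bounded in $L^{4/3}$.

For $d=3$, if $a_b$ does not emit $j$, then $S_j$ is bounded near $(t,X^b_t)$. By (ii), $u_j$ belongs there to $L^\infty_tL^p_x$ for all $p<\infty$. As there is no short loop, each quadratic term of $R_i$ has such a factor. The other factor is in $L^\infty_tL^{5/2}_x$. So $R_i(u)\in L^\infty_tL^2_x$ near $(t,X^b_t)$, which suffices.
\end{proof}

The last lemma adapts the $L^p$ method of \cite{Mor,Pie} to Dirac sources. For $d=3$, the sources require $p<3$ and the quadratic terms require $p>5/2$.

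\begin{lemma}\label{lem:global}
Assume \eqref{eq:tri}. Let $T<\infty$, and let $u\in L^\infty_{\rm loc}([0,T),L^2)$ be a non-negative mild solution of \eqref{eq:pde}. The family of sources may change with time, but its size is bounded. Then $\|u(t)\|_{L^2}$ is bounded on $[0,T)$, and \eqref{eq:morrey} holds uniformly on $[T/2,T)$.
\end{lemma}
\begin{proof}
Let $p=8/3$, and let $\|\cdot\|_{p,t}$ be the norm of $L^p((0,t)\times\T)$. Set $z_i=\II_iR_i(u)$. By \eqref{eq:smooth}, $\|u_i-z_i\|_{p,T}\le C$, and $\|z_i\|_{p,t}<\infty$ for $t<T$. On each Fourier mode, one checks that
\[\II_iR_j(u)=z_j+(D_i-D_j)\Delta\II_iz_j .\]
Maximal regularity \cite{Lam} states that $\|\Delta\II_iz\|_{p,t}\le C\|z\|_{p,t}$, with $C$ independent of $t$. So $\|\II_iR_j(u)\|_{p,t}\le C\|z_j\|_{p,t}$. We apply the positive operator $\II_i$ to \eqref{eq:tri}. Since $u_i\ge0$, we get
\[\|u_i\|_{p,t}\le C\Big(1+\sum_{j<i}\|u_j\|_{p,t}+\big\|\II_i|u|\big\|_{p,t}\Big).\]
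By induction on $i$ and H\"older's inequality, $\|u\|_{p,t}^p\le C+C\int_0^t\|u\|^p_{p,s}ds$. By Gr\"onwall's inequality, $\|u\|_{p,T}<\infty$.

Next, \eqref{eq:smooth} with $1/p_1=1/p+1/2$ and $p_2=2$ gives
\[\|u(t)\|_{L^2}\le C+C\int_0^t(t-s)^{-9/16}\left(1+\|u(s)\|_{L^p}\right)\left(1+\|u(s)\|_{L^2}\right)ds .\]
The kernel belongs to $L^{8/5}$, and $8/5$ is the conjugate exponent of $p$. Hence
\[\|u(t)\|_{L^2}^p\le C+C\int_0^t\left(1+\|u(s)\|^p_{L^p}\right)\left(1+\|u(s)\|_{L^2}^p\right)ds,\]
and Gr\"onwall's inequality bounds $\|u(t)\|_{L^2}$.

The proof of Lemma \ref{lem:pde} (ii) now bounds $u_i-S_i$ in $L^3$ on $[T/2,T)$, which gives \eqref{eq:morrey} for this part. Finally,
\[\int_{B(x,\rho)}S_i(t)\le C\int_0^T\min\left(1,\rho^ds^{-d/2}\right)ds\le C\rho^q.\qedhere\]
\end{proof}

\end{document}
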